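# Capacity Analysis of Exponential-Server Queues in Tandem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender encodes a message in the arrival times of identical packets. The packets pass through $k$ first-in-first-out exponential servers of rate $\mu$, and the receiver sees only the final departure times. For $k=1$ the capacity is $\mu/e$ nats per unit time. For longer chains the capacity has remained unknown. We determine it up to absolute constant factors: it is $\Theta(\mu/\sqrt k)$. At packet rate $\lambda$ it is of order $\lambda\log(1+\mu/(\lambda\sqrt k))$, uniformly in $k$ and in $\lambda/\mu$ bounded away from one. The converse combines a Gallager-type block bound, a compressed state supplied to the receiver, and a perturbation of the service times that removes the compression error. It also shows that Poisson arrivals of any fixed rate, which are optimal for one server, achieve a vanishing fraction of the capacity of a long chain.

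## I. Introduction

Packets in a network carry information in their timing as well as in their contents, and each queue along the route disturbs that timing. Anantharam and Verdú [1] found the capacity of one exponential server: it is $\lambda\log(\mu/\lambda)$ at packet rate $\lambda$, and Poisson arrivals achieve it. Discrete time is treated in [2], bufferless servers in [3], and feedback in [4], [5]. Much less is known when the route has several queues. Sundaresan and Verdú [6] consider queues in tandem, give some analytical bounds and a simulation method for achievable rates, and leave the capacity open. Mismatched decoding for a tandem is studied in [7]. In queueing theory, [8] analyzes long chains through a last-passage representation, and [9] shows that they turn any fixed stationary ergodic input of rate below $\mu$ into a Poisson process in the limit. These results do not bound the capacity, because the best input changes with the number of servers. To our knowledge, no capacity upper bound that tends to zero with the length of the chain was previously available.

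Here we find the order of the capacity for every number of servers. We start from the method that Mao and Hassibi [10], building on Gallager [11], use for energy harvesting channels. Their upper bounds give each block the most favorable initial state of the storage element and supply the state information to the receiver. Their block lower bound makes no use of what is carried over between blocks. In a tandem the backlogs play the role of the battery, and our lower bound likewise spaces the packets so that backlogs seldom matter. The converse needs more, since revealing all the service times would make the channel deterministic on real inputs. We reveal only those of the first half of the chain, together with a short description of the packet times at its midpoint. The second half of the chain then absorbs the error in that description at a small cost in relative entropy.

Several ingredients come from other fields. Bounding mutual information by a description length plus a relative entropy is a device from statistics [12]. Our description is a random counterpart of the entropy estimate for conservation laws in [13]. Perturbing the noise until two solutions meet is known as coupling by change of measure [14]. The fluctuation estimate that we need is due to Johansson [15] and Ledoux and Rider [16].

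Section II sets up the model, and Section III states the main theorem. Section IV gives the achievable rates. Section V derives the block upper bounds, which Section VI evaluates. Section VII lists what remains open. The appendices contain the last-passage estimates.

### A. Notation

- Logarithms are natural, and $y^+=\max\{y,0\}$.
- $\mathsf D(\cdot\|\cdot)$ denotes relative entropy.
- $K$ and $c$ denote positive absolute constants, which may change from line to line.
- The scales $b$ and $M$ range over the powers of two $1,2,4,\dots$

## II. System Model

We choose the unit of time so that $\mu=1$. Packet $n$ arrives at time $a_n$ and needs service time $S(n,\ell)$ at server $\ell\in\{1,\dots,k\}$. The service times are independent exponential variables of mean one, independent of the input. Buffers are unlimited. The packet begins service at time $B(n,\ell)$ and leaves at time $D(n,\ell)$, where

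$$B(n,\ell)=\max\{D(n-1,\ell),\,D(n,\ell-1)\},\qquad D(n,\ell)=B(n,\ell)+S(n,\ell).\tag{1}$$

The boundary values are $D(n,0)=a_n$ and $D(0,\ell)=x_\ell$. The *state* $x=(x_1,\dots,x_k)$ lists the times at which the servers finish their earlier work. Transmission starts from the empty system, $x=0$. The receiver observes $Y_n=D(n,k)$.

### A. Codes and Capacities

**Definition II.1** ([1]). An $(n,|\mathcal M|,T,\epsilon)$-code assigns arrival times $0\le a_1\le\dots\le a_n$ to each message in a set $\mathcal M$, and has a decoder acting on $Y^n=(Y_1,\dots,Y_n)$. For a uniform message, the error probability is at most $\epsilon$ and $\mathbb EY_n\le T$. The rate is $T^{-1}\log|\mathcal M|$. The capacity $C_k$ is the supremum of the rates attainable with $T\to\infty$ and $\epsilon\to0$. For $0<\lambda<1$, the capacity $C_k(\lambda)$ is defined in the same way with $T=n/\lambda$.

**Remark II.1.** Both capacities are nonincreasing in $k$, since the receiver can simulate an extra server. By [1], $C_1(\lambda)=\lambda\log(1/\lambda)$ and $C_1=1/e$.

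### B. An Equivalent Last-Passage Model

Extend the array $S(n,\ell)$ to all integers $n$. A *path* is a sequence of sites $(n,\ell)$ in which each step increases one coordinate by one. Let $L(j,r;n,\ell)$ be the largest sum of service times along a path from $(j,r)$ to $(n,\ell)$, endpoints included. The following facts are standard; see [8] and [17].

**Proposition II.1.** For any boundary values in $[-\infty,\infty)$, ordered or not, the solution of (1) is

$$D(n,\ell)=\max\Big\{\max_{1\le j\le n}\,[a_j+L(j,1;n,\ell)],\ \max_{1\le r\le\ell}\,[x_r+L(1,r;n,\ell)]\Big\}.\tag{2}$$

Moreover, if $i\le j\le n\le n'$ and $r\le\ell'\le\ell$, then

$$L(i,r;n',\ell')+L(j,r;n,\ell)\le L(i,r;n,\ell)+L(j,r;n',\ell').\tag{3}$$

*Proof.* Formula (2) follows by induction. The two optimal paths on the left of (3) cross the rectangle $[i,n']\times[r,\ell]$, one from left to right and one from bottom to top. They therefore share a site. Exchanging their continuations at that site gives (3). ∎

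In particular, $D$ is nondecreasing in the boundary values and in the service times.

## III. The Order of the Capacity

**Theorem III.1.** There are absolute constants $c,K>0$ such that, for all $k\ge1$ and $0<\lambda<1$,

$$\frac{c}{\sqrt k}\le C_k\le\frac{K}{\sqrt k},$$

$$c\,(1-\lambda)\,\lambda\log\Big(1+\frac1{\lambda\sqrt k}\Big)\le C_k(\lambda)\le K\lambda\log\Big(1+\frac1{\lambda\sqrt k}\Big).$$

The delay of an isolated packet has standard deviation $\sqrt k$, which suggests sending one packet per interval of that order. The main content of the theorem is that denser signaling gains at most a constant factor, although the chain can carry about $\sqrt k$ times as many packets. The proof is completed in Section VI.

## IV. Achievable Rates

**Theorem IV.1.** For all $k\ge1$ and $0<\lambda<1$,

$$C_k(\lambda)\ge\frac{(1-\lambda)\lambda}{4056}\log\Big(1+\frac1{\lambda\sqrt k}\Big).$$

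*Proof.* Let

$$R_i=1+\max_{1\le r\le r'\le k}\Big|\sum_{\ell=r}^{r'}(S(i,\ell)-1)\Big|.$$

These variables are i.i.d., and Doob's $L^2$ inequality gives $\mathbb ER_i\le1+4\sqrt k\le5\sqrt k$. A path from $(j,1)$ to $(n,k)$ has $k+n-j$ sites, so

$$L(j,1;n,k)\le k+\sum_{i=j}^nR_i.\tag{4}$$

The same argument with the coordinates exchanged gives

$$\mathbb EL(1,1;n,k)\le n+5k\sqrt n.\tag{5}$$

Fix an integer $q\ge2$ and put $\Delta=100\sqrt k$. To send $(U_1,\dots,U_{n_1})\in\{0,\dots,q-1\}^{n_1}$, use the arrival times $a_i=\Delta(q(i-1)+U_i)$. Consecutive arrivals are at least $\Delta$ apart. By (2) and (4),

$$-R_i\le Y_i-a_i-k\le\max_{1\le j\le i}\,[R_j+\dots+R_i-\Delta(i-j)].$$

Call $i$ *bad* if $R_j+\dots+R_i\ge\frac\Delta2(i-j+1)$ for some $1\le j\le i$. If $i$ is not bad, then $|Y_i-a_i-k|<\Delta/2$, and rounding recovers $U_i$.

Scanning from the right, we can cover the bad indices by disjoint intervals $[j,i]$ of this kind. Their number is thus at most $\frac2\Delta\sum_{i\le n_1}R_i$. By the law of large numbers it is below $n_1/6$ with probability tending to one. Hence any code of minimum Hamming distance at least $n_1/3$ is decoded reliably. The Gilbert–Varshamov bound supplies one with

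$$\frac{\log|\mathcal M|}{n_1}\ge\log q-\tfrac13\log(q-1)-\big(\log3-\tfrac23\log2\big)\ge\frac{\log q}{13}.$$

To reach a total of $n$ packets, release the other $n-n_1$ at time $a_{n_1}$. By (4) and (5),

$$\mathbb EY_n\le103\,q\sqrt k\,n_1+k+n+5k\sqrt n.$$

Put $y=1/(\lambda\sqrt k)$, $q=\lceil1+y\rceil$ and $n_1=\lfloor(1-\lambda)yn/(104q)\rfloor$. Then $n_1\le n$, and $\mathbb EY_n\le n/\lambda$ for large $n$. The limiting rate is at least $(1-\lambda)\lambda y\log q/(1352q)$. Finally, $(y/q)\log q\ge\frac13\log(1+y)$, because $q=2$ when $y\le1$ and $q\le3y$ otherwise. ∎

## V. Capacity Bounds

We first reduce the converse to one block with an arbitrary initial state. We then replace the input of that block by a surrogate with a short description, and bound the cost of the replacement.

### A. A Gallager-Type Block Bound

**Definition V.1.** The *block channel* of length $N$ has input $(x,a)$, where $x_\ell\le x_k=0$ for all $\ell$, and $a_1\le\dots\le a_N$. All these entries are real and may be negative. The output $Y^N$ is given by (1). For $s>0$ put

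$$\Gamma_N(s)=\sup\big[I(x,a;Y^N)-s\,\mathbb EY_N\big],$$

where the supremum is over input distributions with $\mathbb EY_N<\infty$.

Letting the sender choose the state corresponds to the maximization over initial states in [10, Sec. V]. As there, each block length gives a bound.

**Theorem V.1.** For every $N$ and $s$, we have $C_k(\lambda)\le s+\lambda\Gamma_N(s)/N$. If $\Gamma_N(s)\le0$, then $C_k\le s$.

*Proof.* Let $A$ be any random input of $JN$ packets, and cut it into $J$ blocks. In block $i$, measure time from $Y_{(i-1)N}$, with $Y_0=0$. Let $x^{(i)}$, $a^{(i)}$ and $Y^{(i)}$ be the resulting state, arrivals and outputs. Given $(x^{(i)},a^{(i)})$, the output $Y^{(i)}$ follows the block channel and is independent of $A$ and of the earlier outputs. The chain rule gives

$$I(A;Y^{JN})\le\sum_{i=1}^JI(x^{(i)},a^{(i)};Y^{(i)})\le J\,\Gamma_N(s)+s\,\mathbb EY_{JN}.\tag{6}$$

Given a code with $n$ packets, take $J=\lceil n/N\rceil$ and add the missing packets at time $a_n$. This increases the expected duration by at most $kN$. Fano's inequality yields

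$$(1-\epsilon)\log|\mathcal M|\le\log2+J\,\Gamma_N(s)+s(T+kN).$$

Divide by $T$ and let $T\to\infty$. ∎

### B. Surrogate Inputs

In the rest of this section and in the appendices, $k=2h+1$ is odd and larger than an absolute constant, and $N=k^2$. Let $F$ denote the service times of servers $1,\dots,h$. Write

$$G_1(j,n)=L(j,1;n,h),\qquad G_2(j,n)=L(j,h+1;n,2h).$$

Fix arrivals $a_1\le\dots\le a_{N'}$ with $N'\le N$. Let $\bar D$ solve (1) with these arrivals and with $x\equiv-\infty$. At the midpoint of the chain,

$$\bar D(n,h)=\max_{1\le j\le n}\,[a_j+G_1(j,n)].$$

The largest maximizer $\varphi(n)$ is the *root* of $n$. By (3), $\varphi$ is nondecreasing. Put $m(n)=n-\varphi(n)+1$. We say that $n$ has *class* $M$ if $M\le m(n)<2M$, and we then give it the precision

$$\delta(n)=\sqrt h\,\min\{M,h\}^{-5/18}.$$

From a site $(n,\ell)$ with $h<\ell\le2h$, step repeatedly to the predecessor that attains the maximum in (1) for $\bar D$, breaking ties by a fixed rule. This path first reaches server $h$ at a site $(\alpha,h)$. We call $\alpha=\alpha(n,\ell)$ the *ancestor* of $(n,\ell)$. It is determined by the service times at sites preceding $(n,\ell)$, and

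$$\bar D(n,\ell)=\bar D(\alpha,h)+L(\alpha,h+1;n,\ell).\tag{7}$$

**Definition V.2.** A *$b$-segment* is a set $\{z-b+1,\dots,z\}$ that meets $\{1,\dots,N'\}$, where $z$ is a multiple of $b$. Let $b_*$ be the largest power of two not exceeding $h$. For $b<b_*$, the segment is *sparse* if

$$z\le10b\qquad\text{or}\qquad a_{\min\{z,N'\}}-a_{z-10b}\ge\sqrt{hb}.$$

Let $\sigma_b$ be the number of sparse $b$-segments. With $w(b)=b^{4/9}\log^2(2b)$, define

$$\Psi=\sum_{b<b_*}\sigma_b\,w(b)+Nk^{-5/9}\log^2k.$$

The quantity $\Psi$ depends only on the arrivals. The next lemma says that few roots suffice to approximate the midpoint times, and that large errors reach few later sites. It is proved in Appendix C.

**Lemma V.1.** There are packets $1=\nu_1<\dots<\nu_R$, called *leaders* and determined by the arrivals and $F$, with the following properties.

1. For each $n\le N'$ there is a leader $\nu\le n$ of the same class such that
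$$\bar D(n,h)\le a_{\varphi(\nu)}+G_1(\varphi(\nu),n)+\delta(n).$$
2. $\nu_{i+1}-\nu_i\le m(\nu_i)$ for $i<R$.
3. $\mathbb E\sum_i\log(2m(\nu_i))\le K\Psi$.

In addition, for $h<\ell\le2h$,

$$\mathbb E\sum_{n\le N'}\delta(\alpha(n,\ell))^2\le Kh\Psi.\tag{8}$$

### C. The Cost of Using the Surrogate

Stretching a service time has quadratic cost, whereas shifting it has linear cost.

**Lemma V.2.** Let $S$ be exponential with mean one, and let $\varepsilon,e\ge0$. Relative to the law of $S$, the law of $S+e$ has relative entropy $e$. The law of $S+\min\{\varepsilon S,e\}$ has relative entropy at most $\varepsilon^2/2$, also when $e=\infty$.

*Proof.* For a strictly increasing piecewise linear map $f\ge0$, the relative entropy of $f(S)$ is $\mathbb E[f(S)-S-\log f'(S)]$. Integration by parts turns this into

$$f(0)+\mathbb E[f'(S)-1-\log f'(S)].$$

For the first map this equals $e$. For the second, $f(0)=0$ and $f'\in\{1,1+\varepsilon\}$. ∎

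For an input $(x,a)$ of the block channel, call packet $n$ *retained* if $a_n\ge-6N$. We apply Section V-B to the retained packets, renumbered from one, and write $\Psi(a)$ for the resulting value of $\Psi$. If no packet is retained, there are no leaders and all $\sigma_b$ are zero.

**Theorem V.2.** For every input distribution of the block channel and every $\theta\in(0,1]$,

$$I(x,a;Y^N)\le K\Big[\Big(1+\log\frac1\theta\Big)\mathbb E\Psi(a)+\frac{\theta\,\mathbb EY_N}{\sqrt k}\Big].$$

*Proof.* We construct a surrogate input $(x',a')$, bound its description length, and then perturb the service times so that it produces the true output.

*The surrogate.* Put $x'_\ell=\lfloor Nx_\ell\rfloor/N$ if $x_\ell\ge-6N$, and $x'_\ell=-\infty$ otherwise. Starting from $v_0=-6N$, define

$$t_i=\Big\lfloor\frac{a_{\varphi(\nu_i)}-v_{i-1}}{\delta(\nu_i)}\Big\rfloor,\qquad v_i=v_{i-1}+t_i\,\delta(\nu_i).$$

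Then $0\le a_{\varphi(\nu_i)}-v_i<\delta(\nu_i)$, and $t_i\ge0$ because $\varphi$ is nondecreasing. Let $a'_j$ be the largest $v_i$ with $\varphi(\nu_i)=j$, or $-\infty$ if there is none. Thus $x'\le x$ and $a'\le a$.

*Its description.* Let $Z$ consist of $x'$, the numbers of retained packets and of leaders, and the triples

$$\big(\nu_i-\nu_{i-1},\ m(\nu_i),\ t_i+1\big),\qquad 1\le i\le R,$$

with $\nu_0=0$. It is a function of $(x,a,F)$, and it determines $(x',a')$. A positive integer $y$ can be prefix-coded in $K\log(2y)$ nats. Since $\log(1+y)\le\theta y+\log(1/\theta)$,

$$\log(t_i+1)\le\log m(\nu_i)+\log\frac1\theta+\theta\,\frac{v_i-v_{i-1}}{\sqrt h}.$$

The increments $v_i-v_{i-1}$ sum to at most $Y_N+6N$, and $\mathbb EY_N\ge N$. The items other than the triples need at most $Kk\log k\le K\Psi(a)$ nats. Parts 2 and 3 of Lemma V.1 now give

$$H(Z)\le K\Big[\Big(1+\log\frac1\theta\Big)\mathbb E\Psi(a)+\frac{\theta\,\mathbb EY_N}{\sqrt k}\Big].\tag{9}$$

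Let $Q_{Z,F}$ be the output law of (1) with boundary values $(x',a')$, service times $F$ at the first $h$ servers, and fresh exponential service times at the others. Since $F$ is independent of the input,

$$I(x,a;Y^N)\le H(Z)+I(x,a;Y^N\mid Z,F)\le H(Z)+\mathbb E\,\mathsf D\big(P_{Y^N|x,a,F}\,\big\|\,Q_{Z,F}\big).\tag{10}$$

*The perturbation.* Condition on $(x,a,F)$. We construct a solution $(B',D')$ of (1) with boundary values $(x',a')$ and service times $S'$. Proceed server by server, and packet by packet within each server. At the site $(n,\ell)$ put

$$S'=\begin{cases}S,&\ell\le h,\\ S+\min\{\varepsilon S,\ B-B'\},&h<\ell\le2h,\\ S+B-B',&\ell=k.\end{cases}$$

Here $\varepsilon(n,\ell)=4\delta(\alpha(n,\ell))/h$ for retained packets, and $\varepsilon(n,\ell)=0$ for the others. Induction shows that $B'\le B$, $D'\le D$ and $S'\ge S$. At the last server $D'(n,k)=Y_n$ for every $n$, since $x'_k=0$.

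Both $\varepsilon$ and $B-B'$ depend only on earlier sites. We apply data processing, the chain rule, convexity of relative entropy, and Lemma V.2. They bound the last term of (10) by

$$\frac12\,\mathbb E\sum_{h<\ell\le2h}\sum_n\varepsilon(n,\ell)^2+\mathbb E\sum_ne_n,\qquad e_n=B(n,k)-B'(n,k).\tag{11}$$

The first term is at most $K\,\mathbb E\Psi(a)$ by (8).

*The remaining error.* For retained packets put $E=(\bar D-D')^+$. Part 1 of Lemma V.1 and the choice of $v_i$ give $E(n,h)\le2\delta(n)$. For $h<\ell\le2h$ we have

$$D'=\min\{D,\ B'+(1+\varepsilon)S\},\qquad D\ge\bar D.$$

Thus $E\le(E_{\rm prev}-\varepsilon S)^+$ at each step of the path from $(\alpha,h)$ to $(n,2h)$, where $\alpha=\alpha(n,2h)$. Along this path $\varepsilon=4\delta(\alpha)/h$. By (7), its service times sum to $G_2(\alpha,n)\ge V_n$, where $V_n=\sum_{h<\ell\le2h}S(n,\ell)$. Hence

$$E(n,2h)\le2\sqrt h\,\mathbf 1_{\{V_n<h/2\}}.$$

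Consider the other terms of (2) for $D(n,2h)$. A state entry of at least $-6N$ contributes at most $D'(n,2h)+1/N$. A state entry or arrival below $-6N$ contributes at most $L_*-6N$, where $L_*=L(1,1;N,k)$. Since $Y_{n-1}\ge0$,

$$e_n\le D(n,2h)^+-D'(n,2h)^+\le2\sqrt h\,\mathbf 1_{\{V_n<h/2\}}+\frac1N+(L_*-6N)^+.$$

The Chernoff bound gives $\Pr(V_n<h/2)\le\exp(-ch)$. There are at most $4^N$ paths in the definition of $L_*$, each with at most $2N$ sites, so $\Pr(L_*>t)\le16^N\exp(-t/2)$. As $16<\exp(3)$, we obtain $\mathbb E\sum_ne_n\le K$. Combining (9)–(11) proves the theorem. ∎

## VI. Evaluation of the Upper Bounds

### A. Arbitrary Inputs

*Proof of Theorem III.1.* The lower bounds follow from Theorem IV.1 and $C_k\ge C_k(1/2)$. By Remark II.1, it suffices to prove the upper bounds for large odd $k$.

Let $\tau$ be the time from the first retained arrival to the last, so that $\tau\le Y_N+6N$. For fixed $b$, each interarrival time appears in at most ten of the differences in Definition V.2. Therefore

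$$\sigma_b\le\min\Big\{10+\frac{10\,\tau}{\sqrt{hb}},\ \frac{2N}b\Big\}.\tag{12}$$

Because $4/9<1/2$, the sum of $w(b)/\sqrt b$ over all powers of two converges. The two bounds in (12), together with $\mathbb EY_N\ge N$, give

$$\mathbb E\Psi(a)\le\frac{K\,\mathbb EY_N}{\sqrt k}\qquad\text{and}\qquad\Psi(a)\le KN.$$

Use the first bound in Theorem V.2 with $\theta=1$. It shows that $\Gamma_N(K/\sqrt k)\le0$. By Theorem V.1,

$$C_k(\lambda)\le C_k\le K/\sqrt k.$$

This also proves the claim for $C_k(\lambda)$ when $\lambda\sqrt k\ge1$, since $\log(1+y)\ge y\log2$ on $[0,1]$.

If $\lambda\sqrt k<1$, use the second bound with $\theta=\lambda\sqrt k$. It gives $\Gamma_N(K\lambda)\le KN(1+\log(1/\theta))$. Theorem V.1 then yields $C_k(\lambda)\le K\lambda\log(1+1/\theta)$. ∎

### B. Poisson Inputs

**Theorem VI.1.** Fix $\lambda\in(0,1)$, and let $A_1,A_2,\dots$ be the points of a Poisson process of rate $\lambda$. There is a constant $K_\lambda$ such that, for all $k\ge2$,

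$$\limsup_{n\to\infty}\frac\lambda n\,I(A^n;Y^n)\le K_\lambda\,k^{-5/9}\log^3k.$$

In particular, the ratio of this information rate to $C_k(\lambda)$ tends to zero as $k\to\infty$.

*Proof.* By data processing and the one-server bound of [1], we may take $k$ large and odd. For $b\le\lambda^2h/800$, the Chernoff bound gives

$$\Pr\big(A_{j+10b}-A_j\ge\sqrt{hb}\big)\le2^{10b}\exp\big(-\lambda\sqrt{hb}/2\big)\le\exp\big(-\lambda\sqrt h/4\big).$$

Summing over all packets $j$ of a block, we get $\mathbb E\sigma_b\le10+N\exp(-\lambda\sqrt h/4)$. For larger $b$ use $\sigma_b\le2N/b$. Every block therefore has $\mathbb E\Psi\le K_\lambda Nk^{-5/9}\log^2k$.

Apply Theorem V.2 with $\theta=1/k$ to each term of the first inequality in (6). The result follows, since $\mathbb EY_n\le n/\lambda+n+5k\sqrt n$ by (5). ∎

## VII. Conclusions

The timing capacity of $k$ exponential servers in tandem is of order $\mu/\sqrt k$. Pulse-position signaling with well-separated packets attains this order. Poisson signaling at a fixed load falls short of it by a power of $k$.

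We have not found the exact value of $C_k$ for $k\ge2$, nor shown that $\sqrt k\,C_k$ converges. Near saturation our bounds on $C_k(\lambda)$ differ by the factor $1-\lambda$. We do not claim that the exponent $5/9$ in Theorem VI.1 is sharp; last-passage scaling suggests $2/3$. The achievability argument needs only a finite service variance, but a converse for other service laws would require substitutes for Lemma V.2 and Theorem A.1.

## Appendix A. Fluctuations of Last-Passage Times

**Theorem A.1** ([15, Prop. 1.4] and [16, Thm. 2] with $\beta=2$). Let $1\le p\le q$, and let $G$ be the last-passage time across a $p\times q$ or $q\times p$ array of independent exponential variables of mean one. Then $G$ has the law of the largest eigenvalue of $XX^*$, where $X$ is a $p\times q$ matrix of independent standard complex Gaussians. Put $\gamma=(\sqrt p+\sqrt q)^2$. For $0<\eta\le1$,

$$\Pr(G\ge(1+\eta)\gamma)\le K\exp(-c\xi),\qquad\Pr(G\le(1-\eta)\gamma)\le K\exp(-c\xi^2),$$

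where $\xi=\sqrt{pq}\,\eta^{3/2}\min\{\eta^{-1/2},(q/p)^{1/4}\}$.

Take $\eta=t\sqrt q\,p^{-1/6}/\gamma$. Since $q\le\gamma\le4q$, we have $\xi\ge t/8$ for $t\ge1$. Consequently,

$$\Pr\big(|G-\gamma|\ge t\sqrt q\,p^{-1/6}\big)\le K\exp(-ct),\qquad0\le t\le\sqrt q\,p^{1/6}.\tag{13}$$

For $G_1(j,n)$ and $G_2(j,n)$, call $m=n-j+1$ the *width*. The centering is then

$$g(m)=m+h+2\sqrt{mh}.$$

## Appendix B. Regular and Active Segments

We work in the setting of Section V-B, with the arrivals fixed. For $b\le b_*$, a $b$-segment with right endpoint $z$ is *regular* if

$$|G_i(j,n)-g(n-j+1)|\le\sqrt{hb}$$

for $i=1,2$ and all $z-100b\le j\le n\le z+100b$. These widths are at most $201h$, so (13) applies with some $t\ge\sqrt{b/201}$. A union bound gives

$$\Pr(\text{a given $b$-segment is not regular})\le Kb^2\exp(-c\sqrt b).\tag{14}$$

A $b$-segment is *active* if it contains a packet $n$ with $m(n)<2b$. For an $M$-segment $\Sigma$ and $b\ge M$, let $\Sigma_b$ be the $b$-segment containing it. If $\Sigma$ is active, so is $\Sigma_b$. By convention, every $b_*$-segment is sparse. With this convention $\sum_{b\le b_*}\sigma_bw(b)\le K\Psi$.

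**Lemma B.1.** Suppose that a regular $b$-segment with right endpoint $z$ contains a packet $n_0$ with $m(n_0)<2b$. Then the segment is sparse, and every site $(n,\ell)$ with ancestor $n_0$ has $n<z+100b$.

*Proof.* Let $j=\varphi(n_0)$. For the first claim we may assume $b<b_*$ and $z>10b$. Compare the root $j$ with $z-10b$, whose width to $n_0$ is at least $9b$:

$$a_j-a_{z-10b}\ge G_1(z-10b,n_0)-G_1(j,n_0)\ge(6-2\sqrt2-2)\sqrt{hb}\ge\sqrt{hb}.$$

Since $j\le\min\{z,N'\}$, the segment is sparse.

For the second claim put $r=z+50b$ and $r'=z+100b$. Suppose that $\alpha(n,\ell)=n_0$ with $n\ge r'$. By (2) and (7),

$$G_1(j,r)+L(r,h+1;n,\ell)\le G_1(j,n_0)+L(n_0,h+1;n,\ell).$$

By (3),

$$L(n_0,h+1;n,\ell)+G_2(r,r')\le G_2(n_0,r')+L(r,h+1;n,\ell).$$

Adding these inequalities gives

$$G_1(j,r)+G_2(r,r')\le G_1(j,n_0)+G_2(n_0,r').$$

The widths on the two sides have the same sum, so the linear parts of $g$ cancel. Both widths on the left are at least $50b$, while those on the right are at most $2b$ and $101b$. By regularity, the left side exceeds the right by at least

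$$\big(4\sqrt{50}-2\sqrt2-2\sqrt{101}-4\big)\sqrt{hb}>0,$$

which is a contradiction. ∎

The next lemma charges the random active segments to the deterministic sparse ones. It is the reason that no factor $\log k$ appears in Theorem III.1.

**Lemma B.2.** For each $M$-segment $\Sigma$ with $M\le b_*$, let $X_\Sigma\ge0$ be a random variable with $\mathbb EX_\Sigma^2\le Kw(M)^2$. Then

$$\mathbb E\sum_{\Sigma\text{ active}}X_\Sigma\le K\Psi,$$

where the sum covers all scales $M\le b_*$.

*Proof.* Let $b=b(\Sigma)$ be the least scale in $[M,b_*]$ at which $\Sigma_b$ is sparse. This scale is deterministic. If $b>M$ and $\Sigma$ is active, then $\Sigma_{b/2}$ is active but not sparse. By Lemma B.1 it is not regular. Hence (14) gives

$$\Pr(\Sigma\text{ is active})\le K(M/b)^4,$$

and this also holds trivially when $b=M$. By the Cauchy–Schwarz inequality, $\Sigma$ contributes at most $Kw(M)(M/b)^2$. A sparse $b$-segment contains at most $b/M$ segments of scale $M$. The total is thus at most

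$$K\sum_{b\le b_*}\sigma_b\sum_{M\le b}w(M)\frac Mb\le2K\sum_{b\le b_*}\sigma_b\,w(b).\qquad∎$$

## Appendix C. Proof of Lemma V.1

### A. Choice of the Leaders

For $i\le j\le n\le n'$ put

$$\Lambda(i,j;n,n')=G_1(i,n)+G_1(j,n')-G_1(i,n')-G_1(j,n).$$

This is nonnegative by (3), and it is additive when either interval is split. It therefore increases when either interval is enlarged.

Fix a scale $M\le N$ and an $M$-segment $\Sigma$. Put

$$p=\min\{M,h\},\qquad q=\max\{M,h\},\qquad W=\max\{1,\lfloor Mp^{-1/3}/4\rfloor\}.$$

Tile $\mathbb Z^2$ by $W\times W$ squares $[j_-,j_+]\times[n_-,n_+]$. Call a square *eligible* if it contains a pair $(j,n)$ with $n\in\Sigma$ and $M\le n-j+1<2M$. Such pairs lie in a $3M\times M$ rectangle, and $W\ge Mp^{-1/3}/8$. There are thus at most $Kp^{2/3}$ eligible squares. The widths at their corners lie in $[M/2,3M]$, so in particular $j_+\le n_-$.

Assign each class-$M$ packet $n\in\Sigma$ to the square containing $(\varphi(n),n)$. Since $\varphi$ is nondecreasing, at most $Kp^{1/3}$ squares are used. Within a square, group the packets by the value of

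$$\big\lfloor\Lambda(j_-,j_+;n_-,n)/\delta(n)\big\rfloor,\qquad\text{where }\delta(n)=\sqrt h\,p^{-5/18}.$$

The leaders are the first packets of the groups, over all $M$ and $\Sigma$.

Let $n$ have leader $\nu$, and write $i=\varphi(\nu)$ and $j=\varphi(n)$. Then $i\le j\le\nu\le n$, and $a_j+G_1(j,\nu)\le a_i+G_1(i,\nu)$. Hence

$$\bar D(n,h)-a_i-G_1(i,n)\le\Lambda(i,j;\nu,n)\le\Lambda(j_-,j_+;\nu,n)<\delta(n).$$

This proves part 1.

For part 2, let $n=\nu_{i+1}-1$ have class $M$. Its leader is at most $\nu_i$ and at least $n-W+1$, so $\nu_{i+1}-\nu_i\le W$. Monotonicity of $\varphi$ gives

$$m(\nu_i)\ge m(n)-(n-\nu_i)\ge M-W+1\ge W.$$

### B. The Number of Leaders

Consider $\Lambda(j_-,j_+;n_-,n_+)$ for an eligible square. It is zero if $W=1$. Otherwise, replacing each passage time by its centering gives a second difference of $g$, which is at most

$$KW^2\sqrt h\,M^{-3/2}\le K\sqrt q\,p^{-1/6}.$$

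Apply (13) at every corner of every eligible square, with $t$ a sufficiently large constant multiple of $\log(2p)$. This $t$ is in the permitted range when $h$ is large. Since $M\le9p^2$, with probability at least $1-KM^{-2}$ every eligible square satisfies

$$\Lambda(j_-,j_+;n_-,n_+)\le K\sqrt q\,p^{-1/6}\log(2p).$$

On this event, the number $R_\Sigma$ of class-$M$ leaders in $\Sigma$ is at most

$$Kp^{1/3}\Big(1+\sqrt{q/h}\;p^{1/9}\log(2p)\Big).$$

Always $R_\Sigma\le M$. Therefore

$$\big(\mathbb ER_\Sigma^2\big)^{1/2}\le K\sqrt{q/h}\;p^{4/9}\log(2p).\tag{15}$$

For $M\le b_*$ we have $p=M$ and $q=h$, and $R_\Sigma=0$ unless $\Sigma$ is active. Lemma B.2 with $X_\Sigma=R_\Sigma\log(4M)$ bounds the contribution of these classes to part 3 by $K\Psi$.

For $M>b_*$ we have $M>h$, and there are at most $2N/M$ segments. By (15), these classes contribute at most

$$K\sum_{M>h}\frac NM\sqrt{\frac Mh}\;h^{4/9}\log^2k\le KNk^{-5/9}\log^2k.$$

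This proves part 3.

### C. The Spread of the Errors

Fix $\ell$ with $h<\ell\le2h$. An ancestor of class $M$ has $\delta^2/h=\min\{M,h\}^{-5/9}$. The classes $M>b_*$ therefore contribute at most $Nh^{-5/9}$ to $h^{-1}\sum_n\delta(\alpha(n,\ell))^2$.

Now let $\Sigma$ be an $M$-segment with $M\le b_*$. Let $\rho_\Sigma$ count the packets $n$ for which $\alpha(n,\ell)$ is a class-$M$ packet of $\Sigma$. Then $\rho_\Sigma\le N$, and $\rho_\Sigma=0$ unless $\Sigma$ is active. By Lemma B.1, $\rho_\Sigma\le101b$ whenever $M\le b\le b_*$ and $\Sigma_b$ is regular. Splitting according to the least such $b$, if one exists, and using (14), we get

$$\mathbb E\rho_\Sigma^2\le KM^2+K\sum_{b>M}b^4\exp(-c\sqrt b)+KN^2b_*^2\exp(-c\sqrt{b_*})\le KM^2.$$

Lemma B.2 applies with $X_\Sigma=M^{-5/9}\rho_\Sigma$ and gives (8). This completes the proof of Lemma V.1. ∎
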